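\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\par\noindent\textit{Proof.}\ }
\newcommand{\qed}{\hfill$\square$\par}

\begin{document}

\begin{center}
{\large\bf Adjoint Actions of the $q$-Virasoro Algebra;\\[2mm]
Classification, Multiplets and Fusion Rules}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Vertex operators on which the $q$-Virasoro current acts by shift operators,
with one shift at each singular point, are classified without a bosonization
ansatz. Away from roots of unity and from central charge zero, each of them
obeys the relation found by Awata, Kubo, Morita, Odake and Shiraishi for the
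type $(\ell+1,1)$ or $(1,\ell+1)$. For generic parameters this relation has
exactly $2^\ell$ independent solutions, and they are constructed. For the
type $(\ell+1,k+1)$ with $\ell,k\geq1$, an adjoint action by matrices of shift
operators exists on generic Fock spaces if and only if $q$ and $t$ are
multiplicatively dependent. The deformed minimal models satisfy this condition.
\end{abstract}

\vspace{6mm}
\noindent{\bf 1. Introduction}\qquad
In conformal field theory \cite{BPZ} a primary field is recognized by the way
the Virasoro generators act on it. They act as first order differential
operators, and one of them generates translations. The $q$-Virasoro algebra
\cite{SKAO}, which is the symmetry algebra of the Andrews-Baxter-Forrester
(ABF) model \cite{LP}, is not a Lie algebra, and the counterpart of this
property is not obvious.

Awata, Kubo, Morita, Odake and Shiraishi \cite{A} proposed a relation between
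the current $T(z)$ and a vertex operator $V(w)$ of the form
\begin{equation}\label{shift}
\Gamma(z/w)T(z)V(w)-V(w)T(z)\tilde\Gamma(z/w)
=\sum_i c_i\,\delta(\alpha_iw/z)\,V(\gamma_iw),
\end{equation}
where $\Gamma,\tilde\Gamma$ are structure functions and the sum is finite. It
defines an adjoint action of the modes of $T(z)$ by the shift operators
$\Theta_\gamma V(w)=V(\gamma w)$. They obtained such an action on operators of
type $(\ell+1,1)$ and $(1,\ell+1)$ \cite[Theorem 2.1]{A}. They also observed
that it fails for their operators of type $(\ell+1,k+1)$ with $\ell,k\geq1$,
and asked for a more general adjoint action.

In this letter we determine how far their theorem extends. Call the parameters
$q,t$ of the algebra {\it independent} if $q^it^j\neq1$ for all integers
$(i,j)\neq(0,0)$, and {\it dependent} otherwise. For positive $q,t$, dependence
means that $\beta=\log t/\log q$ is rational, as it is in the minimal models.
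There are three results.

First, {\it the relations of {\rm\cite{A}} are the only ones for a single
operator} (Theorem 2.1). The modules, the operator and the structure functions
are arbitrary. We need the $\alpha_i$ to be distinct only if $q,t$ are
dependent, and we exclude the cases $q^2=t^3$ and $q^3=t^2$ of central charge
zero. Both restrictions are necessary.

Second, {\it the relation of type $(\ell+1,1)$ has exactly $2^\ell$ independent
solutions} on a generic Fock space, when $q,t$ are independent (Theorem 3.2).
Of these, $\binom{\ell}{j}$ carry $j$ screening currents. The operator of
\cite[Theorem 2.1]{A} is the one with $j=0$.

Third, {\it the shift operator representation extends to every type
$(\ell+1,k+1)$ exactly when $q,t$ are dependent}. In that case there is a finite
multiplet of deformations of the primary field on which the modes of $T(z)$ act
by matrices of shift operators (Theorem 2.2). If $q,t$ are independent, no
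iteration of the adjoint action can translate an operator of this type,
whichever deformation is chosen (Theorem 3.1).

Section 2 contains the classification and the two constructions. In Section 3
we study correlation functions of currents placed along a geometric
progression. Their zeros give a fusion rule, from which the non-existence and
counting statements follow. Section 4 discusses the excluded cases.

Other deformations of general primary fields are known. Kadeishvili's operators
\cite{K} obey a relation whose right hand side is a product of two vertex
operators of lower type. The operator of arbitrary weight that occurs in the
five dimensional AGT correspondence \cite{AFHKSY,N,FOS} is characterized by
exchange relations with no right hand side. Neither relation has the form
(\ref{shift}) with a non-zero right hand side, and we know of no earlier
classification of such relations. Our constructions use two known devices:
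the current shifts one factor at a time in a product of fundamental vertex
operators, and screening currents can be summed over a lattice. See
\cite{A,LP,FOS}.

\vspace{8mm}
\noindent{\bf 2. Deformed vertex operators}\\
{\sl 2.1. Definition}\quad
Let $q,t\in\C^\times$ and $p=q/t$. {\it Throughout, none of $q,t,p$ is a root of
unity.} Fractional powers refer to a choice of $\log q$ and $\log t$. The current
$T(z)=\sum_nT_nz^{-n}$ satisfies \cite{SKAO}
\begin{equation}\label{vir}
f(w/z)T(z)T(w)-T(w)T(z)f(z/w)=-\epsilon\bigl(\delta(pw/z)-\delta(w/pz)\bigr).
\end{equation}
Here $\delta(x)=\sum_{n\in\Z}x^n$, $\epsilon=(1-q)(1-t^{-1})/(1-p)$, and
$f(x)\in1+x\C[[x]]$ is determined by
\[
f(x)f(px)=\zeta(x):=\frac{(x-t)(x-q^{-1})}{(x-1)(x-p^{-1})}.
\]
Note that $\zeta(1/px)=\zeta(x)$. The substitution
$\iota:(q,t)\mapsto(t^{-1},q^{-1})$ preserves $p$ and the algebra.

Modules are graded, $M=\bigoplus_{n\geq0}M_n$ with $\dim M_n<\infty$ and
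$T_jM_n\subset M_{n-j}$. Let $d$ be the degree operator. An {\it operator}
$V:M\to M'$ is a linear map $M\to\prod_nM'_n$, and statements about series of
operators refer to their matrix elements. A {\it vertex operator} is a family
$V(w)=w^\kappa w^dVw^{-d}$ with $V\neq0$ and $\kappa\in\C$. In (\ref{shift}) we
allow any non-zero $\Gamma(z)\in\C((z^{-1}))$ and $\tilde\Gamma(z)\in\C((z))$.

\medskip
{\sl 2.2. Bosonization}\quad
Let $h_n$ $(n\neq0)$ satisfy
\[
[h_n,h_{n'}]=\frac1n\,
\frac{(q^{n/2}-q^{-n/2})(t^{n/2}-t^{-n/2})}{p^{n/2}+p^{-n/2}}\,\delta_{n+n',0}.
\]
For $\lambda\in\C^\times$, the module $\cF_\lambda$ is the Fock space with
\[
T(z)=\lambda L^+(z)+\lambda^{-1}L^-(z),\qquad
L^\pm(z)=\no{\exp\Bigl(\pm\sum_{n\neq0}h_np^{\pm n/2}z^{-n}\Bigr)}.
\]
Any vertex operator $\cF_\lambda\to\cF_{\lambda t^{-\ell/2}q^{k/2}}$ is said to
be {\it of type} $(\ell+1,k+1)$. This is the change of momentum produced by the
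primary field $\phi_{\ell+1,k+1}$.

For $\ell\geq1$ put $\xi=q^{1/\ell}$, $a=(p/\xi)^{1/2}$ and $x_i=a\xi^{-i}$. Any
$\ell$-th root $\xi$ is allowed. Then $tx_{\ell-1}=1/a$ and $tx_\ell=a/p$. Set
\[
D(z)=\prod_{i=0}^{\ell-1}(1-x_i/z),\qquad N(z)=\prod_{i=0}^{\ell-1}(1-tx_i/z).
\]
Define $g_\ell(z)\in1+z^{-1}\C[[z^{-1}]]$ by $g_\ell(z)g_\ell(pz)=D(z)N(pz)$, and
put $\tilde g_\ell(z)=(-z)^{-\ell}g_\ell(1/z)$. The oscillator parts of the
operator $V_{\ell+1,1}$ of \cite{A} and of a screening current are
\[
v(w)=\no{\exp\Bigl(\sum_{n\neq0}\frac{h_nw^{-n}}{\xi^{n/2}-\xi^{-n/2}}\Bigr)},
\qquad
S(y)=\no{\exp\Bigl(-\sum_{n\neq0}\frac{p^{n/2}+p^{-n/2}}{1-q^{-n}}h_ny^{-n}\Bigr)}.
\]
They satisfy
\begin{equation}\label{fuse}
\begin{gathered}
\no{L^+(aw)v(w)}=v(w/\xi),\qquad \no{L^-(w/a)v(w)}=v(\xi w),\\
\no{L^+(y)S(y)}=\no{L^-(y)S(qy)}.
\end{gathered}
\end{equation}
Let $v',a',N',D'$ be the images of $v,a,N,D$ under $\iota$, with $k$ in place of
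$\ell$. Thus $\xi$ is replaced by $1/\eta$, where $\eta=t^{1/k}$.

Let $E:\cF_\lambda\to\cF_{\lambda'}$ be a normally ordered product of factors
$v,v',S$. Evaluating the contractions as in \cite{A}, one finds that
$g(z)T(z)E$ and $ET(z)\tilde g(z)$ are the expansions at $z=\infty$ and at $z=0$
of
\begin{equation}\label{ope}
\lambda'A^+(z)\,\no{L^+(z)E}+\lambda'^{-1}A^-(z)\,\no{L^-(z)E}.
\end{equation}
Each of $A^\pm$, $g$, $\tilde g$ and $\lambda'/\lambda$ is a product over the
factors of $E$, with the following contributions and their images under $\iota$:
\[
\begin{array}{c|ccccc}
 & A^+ & A^- & g & \tilde g & \lambda'/\lambda\\ \hline
v(w) & N(z/w) & D(z/w) & g_\ell(z/w) & \tilde g_\ell(z/w) & t^{-\ell/2}\\[1mm]
S(y) & \dfrac{z-y/t}{z-y} & \dfrac{z-y/p}{z-y/q} & 1 & 1 & t
\end{array}
\]
Let $\Gamma_\ell,\tilde\Gamma_\ell$ be the quotients of $g_\ell,\tilde g_\ell$ by
$(1-a/z)(1-1/az)$. The relation of \cite[Proposition 2.1]{A} for
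$V_{\ell+1,1}(w)$ is
\begin{equation}\tag{$R_\ell$}
\begin{split}
&\Gamma_\ell(z/w)T(z)V(w)-V(w)T(z)\tilde\Gamma_\ell(z/w)\\
&\qquad=b_+\,\delta(aw/z)V(w/\xi)+b_-\,\delta(w/az)V(\xi w),
\end{split}
\end{equation}
where
$b_\pm=p^{\pm1/2}t^{\mp\ell/2}\prod_{i=0}^{\ell-2}(1-t^{\pm1}\xi^{\mp i})$.
Its image under $\iota$ is the relation for $V_{1,\ell+1}(w)$.

\medskip
{\sl 2.3. Local operators}\quad
Call a non-zero operator $V$ {\it local}, with the {\it pair} $(g,\tilde g)$, if
\begin{equation}\label{loc}
g(z)T(z)V=VT(z)\tilde g(z)=:F(z)
\end{equation}
for formal series $g=1+O(z^{-1})$ and $\tilde g=z^{-m}(\nu+O(z))$, $\nu\neq0$.
We call $m$ the {\it degree} of the pair. The following consequence of
(\ref{vir}) has the same shape as the kinematic pole condition for form
factors; compare \cite{FL}.

{\bf Lemma 2.1.}
{\it For $0\leq r\leq n$, the series
\[
\prod_{i<j}f(z_j/z_i)\prod_{i\leq r}g(z_i)\prod_{i>r}\tilde g(z_i)\cdot
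T(z_1)\cdots T(z_r)\,V\,T(z_{r+1})\cdots T(z_n)
\]
is the expansion of a symmetric rational function $F(z_1,\dots,z_n)$ independent
of $r$. Its product with $\Delta=\prod_{i\neq j}(1-pz_i/z_j)$ is a Laurent
polynomial, and
\begin{equation}\label{res}
(1-py/x)F(x,y,z_3,\dots,z_n)\big|_{x=py}
=-\epsilon\,G(y)\prod_{j\geq3}\zeta(y/z_j)\cdot F(z_3,\dots,z_n).
\end{equation}
Here $G(y)=g(y)g(py)=\tilde g(y)\tilde g(py)$, and $F$ with no argument is $V$.}

\pf
Equation (\ref{loc}) moves $V$ past one current, so the series does not depend
on $r$. After multiplication by $\Delta$ it is symmetric, by (\ref{vir}). The
powers of $z_1$ are bounded above (take $r=n$), and those of $z_n$ are bounded
below (take $r=0$). Hence it is a Laurent polynomial. By (\ref{vir}),
$(1-py/x)f(y/x)T(x)T(y)$ equals $-\epsilon$ at $x=py$. Since
$f(z/py)f(z/y)=\zeta(y/z)$, we get (\ref{res}). The choices $r=n$ and $r=0$ give
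the two expressions for $G$.
\qed

Thus $G$ is a Laurent polynomial with $2m$ zeros in $\C^\times$. Let $Z=\dv G$.
We regard divisors as elements of the group ring $\Z[\C^\times]$, and write
$[y]$ for a point and $\gamma[y]=[\gamma y]$.

If $F(c)=0$ for some $c\in\C^\times$, we can divide the pair by $1-c/z$, which
lowers $m$. Since $m\geq0$, there is a {\it reduced} pair, for which $F$
vanishes nowhere in $\C^\times$. Comparing a non-zero matrix element of $F$, we
see that any two pairs of $V$ differ by a rational factor. Hence the reduced
pair is unique. Multiplying a pair by $r(z)$ adds $(1+p^{-1})\dv r$ to $Z$. The
operator $V(\gamma)$ has the pair $(g(z/\gamma),\tilde g(z/\gamma))$, with degree
$m$, divisor $\gamma Z$ and constant $\gamma^m\nu$.

If $r(z)$ is rational and its poles $\alpha\in\C^\times$ are simple, then
\begin{equation}\label{delta}
r(z)g(z)T(z)V-VT(z)r(z)\tilde g(z)=\sum_\alpha r_\alpha\,\delta(\alpha/z)F(\alpha),
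\end{equation}
where $r_\alpha=(1-\alpha/z)r(z)|_{z=\alpha}$ and $r$ is expanded at $\infty$ and
at $0$ respectively. Conversely, multiply (\ref{shift}) at $w=1$ by
$\prod(1-\alpha/z)$, taken over the distinct $\alpha_i$. This shows that $V$ is
local, and that (\ref{shift}) is (\ref{delta}) for the reduced pair and some
$r$. So the adjoint action consists of the {\it steps} $V\mapsto F(c)$.

Let $U=F(c)\neq0$. By Lemma 2.1, $U$ is local, and its pairs have the form
\begin{equation}\label{step}
\begin{gathered}
g_U=g(z)f(c/z)/\rho(z),\qquad \tilde g_U=\tilde g(z)f(z/c)/\rho(z),\\
F_U(z_1,\dots,z_n)=F(c,z_1,\dots,z_n)\big/\textstyle\prod_i\rho(z_i),
\end{gathered}
\end{equation}
with $\rho$ rational and $\rho(\infty)=1$. Consequently
\begin{equation}\label{ZU}
Z_U=Z+[tc]+[c/q]-[c]-[c/p]-(1+p^{-1})\dv\rho .
\end{equation}
For the reduced pair of $U$, the function $\rho(z)$ has the same order as
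$F(c,z)$ at each point of $\C^\times$. So its only possible poles there are
simple poles at $c/p$ and $pc$. By (\ref{res}), the first occurs if and only if
$G(c/p)\neq0$, and the second if and only if $G(c)\neq0$.

{\bf Lemma 2.2.}
{\it {\rm(i)} Let $s$ not be a root of unity. Let $H_i$ be non-zero Laurent
series, all in $z$ or all in $z^{-1}$, with $H_i(sz)/H_i(z)$ rational. If no
ratio $H_i/H_j$ $(i\neq j)$ is rational, the $H_i$ are linearly independent over
$\C(z)$.

{\rm(ii)} Let $U=\sum_iU_i$, where $U$ and the $U_i$ are local. Then $U$ is the
sum of those $U_i$ for which $r_i=g_U/g_{U_i}$ is rational. Summing over these,
$F_U(z_1,\dots,z_n)=\sum_i\prod_jr_i(z_j)\cdot F_{U_i}(z_1,\dots,z_n)$.}

\pf
Part (i) is standard. Take a shortest relation and absorb its coefficients into
the $H_i$. Comparing it with its shift, we find that all $H_i(sz)/H_i(z)$ agree.
Hence the ratios $H_i/H_j$ are constant, a contradiction.

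For (ii), apply (i) with $s=p^2$ to
$F_U/g_U=T(z)U=\sum_iF_{U_i}/g_{U_i}$. It shows that $T(z)X=0$, where $X$ is the
sum of the remaining $U_i$. Then $X=0$ by (\ref{vir}).
\qed

\medskip
{\sl 2.4. Simple vertex operators}\quad
We first restate $(R_\ell)$. We have
\begin{equation}\label{rho}
\frac{g_\ell(z)f(a/z)}{g_\ell(\xi z)}=\frac{z-ta}{z-a/p},
\end{equation}
because the two sides give the same result when multiplied by their values at
$pz$.

{\bf Lemma 2.3.}
{\it Let $t\neq\xi^i$ for $0\leq i<\ell$. Then $(R_\ell)$ holds if and only if
$V$ is local with the pair $(g_\ell,\tilde g_\ell)$ and
$F(a)=p^{1/2}t^{-\ell/2}N(a)V(1/\xi)$.}

\pf
The hypothesis gives $N(a)\neq0$ and $a^2\neq1$. By (\ref{delta}), $(R_\ell)$ is
equivalent to the stated conditions together with
$F(1/a)=p^{-1/2}t^{\ell/2}D(1/a)V(\xi)$. We derive this last equation from the
others. Give $U=F(a)$ the pair of $V(1/\xi)$, so that $\rho$ is (\ref{rho}).
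Then (\ref{res}) and (\ref{step}) give
\[
F_U(a/p)=\frac{\epsilon\,G(a/p)}{1-q}\,V=N(a)D(1/a)\,V .
\]
Since $\xi a/p=1/a$, dilation by $\xi$ turns this into the required equation.
\qed

In the rest of this subsection we assume
\begin{equation}\label{c0}
q^2\neq t^3,\qquad q^3\neq t^2,
\end{equation}
and all pairs are reduced.

{\bf Lemma 2.4.}
{\it Suppose that $V$ and $U=F(c)$ have the same degree. Then
\[
\rho=1,\qquad\mbox{or}\qquad\rho=\frac{z-sc}{z-c/p},\qquad\mbox{or}\qquad
\rho=\frac{z-c/s}{z-pc},
\]
with $s\in\{t,q^{-1}\}$. In the third case $F_U(pc)$ is a multiple of $V$, and
this reverse step is of the second kind.}

\pf
Equality of the degrees means that $\rho(0)$ is finite and non-zero. So $\rho$
has as many zeros as poles in $\C^\times$.

Suppose $\rho$ has a pole at $c/p$. By (\ref{res}), $F_U(c/p)$ is a non-zero
multiple of $V$. By (\ref{step}), the function attached to this reverse step is
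$\rho'=\zeta(z/c)/\rho(z)$. Its only possible poles are simple ones at $c$ and
$c/p^2$. Therefore $\rho'$ does have a pole at $c$, and the zeros of $\rho$ lie
in $c\{t,q^{-1},p^{-2}\}$. In the same way, a pole at $pc$ gives a reverse step
with $\rho'=\zeta(c/z)/\rho(z)$, and confines the zeros to $c\{t^{-1},q,p^2\}$.

These two sets are disjoint by (\ref{c0}). Hence $\rho$ cannot have two poles,
and by the same argument neither can $\rho'$. The latter fact forces the zero of
$\rho$ to be a zero of $\zeta(z/c)$ or of $\zeta(c/z)$ respectively. This gives
the list. In the third case $\rho'=(z-spc)/(z-c)$.
\qed

By a {\it normalization} we mean any of the following operations: applying
$\iota$, replacing $T$ by $-T$ on the source module, and replacing $V(w)$ by
$w^{\kappa'}V(\gamma'w)$.

{\bf Proposition 2.1.}
{\it Let $V$ be local, and let $F(c)$ be a multiple of $V(\gamma)$. Then
$\ell=m\geq1$ and, after normalization, $V(w)$ satisfies $(R_\ell)$ with
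$t\neq\xi^i$ for $0\leq i<\ell$. The reduced pair is then
$(g_\ell,\tilde g_\ell)$, and $c=a^{\pm1}$.}

\pf
Put $U=F(c)$, which is non-zero. Uniqueness of its reduced pair gives $m_U=m$,
$Z_U=\gamma Z$ and $\gamma^m=1/\rho(0)$.

Suppose $\rho=1$. Then $G(c)=0$, so $m>0$ and $\gamma$ is a root of unity. By
(\ref{ZU}), $[t]+[1/q]=[1]+[1/p]$ modulo roots of unity, which is false.

By Lemma 2.4 we may therefore assume $\rho=(z-tc)/(z-c/p)$, after passing to the
reverse step and applying $\iota$ if necessary. Then $\gamma^m=1/q$. So
$\ell=m\geq1$, and $\xi=1/\gamma$ is an $\ell$-th root of $q$. Rescale so that
$c=a$. Comparing (\ref{step}) with (\ref{rho}), we see that $g/g_\ell$ is
invariant under $z\mapsto\xi z$. Hence $g=g_\ell$. The equation
$\tilde g(z)\tilde g(pz)=G(z)$ now gives $\tilde g=\pm\tilde g_\ell$, and
$T\mapsto-T$ removes the sign. The pole of $\rho$ shows that
$G(a/p)=D(a/p)N(a)\neq0$, so $t\neq\xi^i$ for $0\leq i<\ell$. Finally, a factor
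$w^{\kappa'}$ adjusts the constant to the one in Lemma 2.3.
\qed

{\bf Lemma 2.5.}
{\it Let $q,t$ be independent. If $F(c)$ is a linear combination of operators
$V(\gamma_j)$, then it is a multiple of one of them.}

\pf
Put $U=F(c)$. By Lemma 2.2 we may assume that the $\gamma_j$ are distinct, their
coefficients are non-zero, and each $r_j=g_U(z)/g(z/\gamma_j)$ is rational. Then
\begin{equation}\label{rj}
Z_U-\gamma_jZ=(1+p^{-1})\dv r_j .
\end{equation}
Let $O\subset\C^\times/p^{\Z}$ be the set of cosets on which $Z$ has odd degree.
Let $\gamma$ be any of the $\gamma_j$. By (\ref{ZU}) and (\ref{rj}), the
symmetric difference of $O$ and $\gamma O$ consists of the two cosets of $tc$ and
$c/t$. They must lie in one $\gamma$-orbit, so $\gamma$ has infinite order modulo
$p^{\Z}$. It follows that $O=\{B,\gamma B,\dots,\gamma^{n-1}B\}$, where $n>0$ and
$B,\gamma^nB$ are those two cosets. No non-trivial translation preserves this
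set, and $\gamma_jO$ does not depend on $j$. So all $\gamma_j$ agree modulo
$p^{\Z}$. Write $\gamma_j=\gamma p^j$ with $0\leq j\leq e$, where both $0$ and
$e$ occur.

Order each coset by the exponent of $p$. Suppose $Z$ meets a coset, and let
$y_-,y_+$ be its lowest and highest points there. We claim that $Z_U$ has a point
$\geq y=\gamma p^ey_+$ and a point $\leq\gamma y_-$. If the first assertion
failed, solving (\ref{rj}) downwards would give $\ord_yr_e<0$ and $\ord_yr_j=0$
for $j<e$. Since $F$ vanishes nowhere, $F_U$ would have a pole at $y$, which is
impossible. The second assertion follows in the same way, with $r_0$ and the
point $p\gamma y_-$.

By (\ref{ZU}), $Z_U\leq Z+[tc]+[c/q]+[pc]+[c/p^2]$. Exactly one of these four
points lies in $\gamma^nB$. None lies in $\gamma^iB$ with $i>n$, since
$c\in\gamma^iB$ would force $2i=n$. If $Z$ met $\gamma^nB$, the claim would show
inductively that it meets every $\gamma^iB$ with $i>n$. This is impossible, so
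$Z_U$ has at most one point in $\gamma^nB$. But $Z$ meets $\gamma^{n-1}B$, and
the claim gives $e=0$.
\qed

We now obtain the converse of \cite[Theorem 2.1]{A}.

{\bf Theorem 2.1.}
{\it Assume {\rm(\ref{c0})}. Let $V(w)$ be a vertex operator between arbitrary
modules which satisfies {\rm(\ref{shift})} with a non-zero right hand side.
Suppose that the $\alpha_i$ are distinct, or that $q,t$ are independent. Then,
after normalization, $V(w)$ satisfies $(R_\ell)$ for some $\ell\geq1$, with
$t\neq\xi^i$ for $0\leq i<\ell$. If $q,t$ are independent, the relation
{\rm(\ref{shift})} itself becomes $(R_\ell)$ multiplied by a Laurent polynomial
in $w/z$.}

\pf
Write (\ref{shift}) as (\ref{delta}). The function $r$ has at least one pole
$\alpha\in\C^\times$. At each such pole $F(\alpha)$ is a multiple of a single
$V(\gamma)$, by hypothesis or by Lemma 2.5. So Proposition 2.1 applies.

Let $q,t$ be independent. Each pole gives a presentation $Z=X+(t/p)X$ with
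$X=\sum_{i=0}^{m-1}[x\xi^{-i}]$ and $\xi^m=q$, or the image of such a
presentation under $\iota$. The ratio $t^2/q$ occurs between points of $Z$ in the
first case and not in the second. In the first case $Z$ determines $X$, since
$[1]+[t/p]$ is not a zero divisor, and $X$ determines $x$ and $\xi$. The second
case is the same. Hence one normalization serves for all poles, and they lie in
$\{a,1/a\}$.
\qed

\medskip
{\sl 2.5. Screened vertex operators}\quad
Assume $t\notin\xi^{\Z}$, and put
\[
R(u)=\frac{(1-tu)(1-qu)}{(1-u)(t-qu)} .
\]
We have $R(u)R(1/qu)=1$, and $R(u)=1$ if $qu^2=1$. So there is a nowhere
vanishing even function $\psi$ on $\Z\setminus\ell\Z$ with
$\psi(n+\ell)=R(\xi^n)\psi(n)$. Fix one with values in $\Q(\xi,t)$.

For $J\subset\Z/\ell\Z$ with $|J|=j$, put $\lambda'=\lambda t^{j-\ell/2}$ and
$\chi=\lambda^{2/\ell}t^{j/\ell}$. Define $V_J:\cF_\lambda\to\cF_{\lambda'}$ by
\begin{equation}\label{VJ}
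\begin{split}
V_J&=\sum_{\mathbf n}W(\mathbf n)\,\no{v(1)\prod_{n\in\mathbf n}S(a\xi^n)},\\
W(\mathbf n)&=\prod_{n\in\mathbf n}\chi^n\frac{(\xi/t;\xi)_{n-1}}{(\xi;\xi)_{n-1}}
\prod_{\substack{n,n'\in\mathbf n\\ n<n'}}\psi(n-n').
\end{split}
\end{equation}
Here $(x;\xi)_n=\prod_{i=0}^{n-1}(1-x\xi^i)$, and $\mathbf n$ runs over the sets
of $j$ positive integers whose residues form $J$. For $j=1$ these sums are the
pieces of the Jackson integral $U_-$ in \cite[Section 3]{A}.

The matrix elements of $V_J$ are formal power series in $\lambda^{1/\ell}$ over
the algebraic closure $\mathbb K$ of $\Q(q,t)$. Let $\lambda\in\C$ be
transcendental over $\mathbb K$. Since $\mathbb K$ is countable, the inclusion
$\mathbb K(\lambda^{1/\ell})\subset\C$ extends to a field embedding of
$\mathbb K((\lambda^{1/\ell}))$ into $\C$. We use it to regard $V_J$ as an
operator over $\C$. Each of our relations involves only finitely many matrix
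elements, so it is preserved.

{\bf Proposition 2.2.}
{\it The $V_J$ are linearly independent and local with the pair
$(g_\ell,\tilde g_\ell)$, and
\begin{equation}\label{rot}
F_{V_J}(a)=\lambda'N(a)\chi^{-j}\,\xi^{-d}V_{J+1}\xi^d .
\end{equation}
Hence $(R_\ell)$ is satisfied by
\begin{equation}\label{sol}
V(w)=w^\kappa\sum_{|J|=j}c_J\,w^dV_Jw^{-d}
\end{equation}
whenever $c_{J+1}=\omega c_J$ for all $J$ and
$\xi^\kappa=\omega\chi^jp^{1/2}t^{-j}/\lambda$, with $\omega^\ell=1$.}

\pf
The terms of lowest order in $\chi$ are distinct exponentials. This gives linear
independence.

Apply (\ref{ope}) to each term of (\ref{VJ}). Let $n\in\mathbf n$ and $y=a\xi^n$,
and let $\mathbf n^*$ be obtained by replacing $n$ with $n+\ell$. Then
\[
\frac{W(\mathbf n^*)}{W(\mathbf n)}
=\lambda'^2t^{-j}\frac{N(y)}{D(y)}\prod_{n'\neq n}R(\xi^{n-n'}).
\]
By (\ref{fuse}), this says that the pole of $A^+$ at $z=y$ in the term
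$\mathbf n$ cancels the pole of $A^-$ at $z=y$ in the term $\mathbf n^*$. The
remaining possible poles of $A^-$ are at $a\xi^{n-\ell}$ with $n\leq\ell$, and
$D$ vanishes there. So all poles cancel, and $V_J$ is local.

Now put $z=a$. We have
$A^+(a)=N(a)\prod_{n\in\mathbf n}(1-\xi^n/t)/(1-\xi^n)$, and hence
$A^+(a)W(\mathbf n)=N(a)\chi^{-j}W(\mathbf n+1)$. By (\ref{fuse}), this gives the
terms of (\ref{rot}) whose index set does not contain $1$. The function $A^-$
vanishes at $a$ unless $\mathbf n=\mathbf n'\cup\{\ell\}$. In that case put
$\mathbf n^+=(\mathbf n'+1)\cup\{1\}$. Then
\begin{align*}
A^-(a)&=(1-t)\prod_{i=1}^{\ell-1}(1-\xi^{-i})
\prod_{n\in\mathbf n'}\frac{1-\xi^n/p}{1-\xi^n/q},\\
\frac{W(\mathbf n)}{W(\mathbf n^+)}&=\chi^{\ell-j}\,t^{j-1}
\frac{(\xi/t;\xi)_{\ell-1}}{(\xi;\xi)_{\ell-1}}
\prod_{n\in\mathbf n'}\frac{1-\xi^n/q}{1-\xi^n/p}.
\end{align*}
Since $\chi^\ell=\lambda'^2t^{\ell-j}$, we get
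$\lambda'^{-1}A^-(a)W(\mathbf n)=\lambda'N(a)\chi^{-j}W(\mathbf n^+)$. Together
with $\no{L^-(a)v(1)S(qa)}=\no{v(1/\xi)S(a)}$, this gives the other terms. The
last assertion follows from Lemma 2.3.
\qed

\medskip
{\sl 2.6. General vertex operators}\quad
Let $\ell,k\geq1$. Write $\lambda=p^{1/2}q^u$ and
$\sigma=p^{1/2}t^{-\ell/2}q^{k/2}$, and set
\[
V(w_1,w_2)=w_1^{-\ell u}w_2^{ku/\beta}\,\no{v(w_1)v'(w_2)} .
\]
The operator $V_{\ell+1,k+1}(w)$ of \cite{A} is $V(w,w)$. In (\ref{ope}) we now
have $A^+(z)=N(z/w_1)N'(z/w_2)$ and $A^-(z)=D(z/w_1)D'(z/w_2)$. So $V(w_1,w_2)$
is local, and (\ref{fuse}) gives four steps:
\begin{equation}\label{four}
\begin{split}
F(a^{\pm1}w_1)&=\sigma^{\pm1}A^\pm(a^{\pm1}w_1)\,V(\xi^{\mp1}w_1,w_2),\\
F(a'^{\pm1}w_2)&=\sigma^{\pm1}A^\pm(a'^{\pm1}w_2)\,V(w_1,\eta^{\pm1}w_2).
\end{split}
\end{equation}
Each step changes $w_1/w_2$. If $q,t$ are dependent, a sequence of steps restores
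this ratio and translates the operator.

{\bf Theorem 2.2.}
{\it Let $q,t$ be dependent and $\ell,k\geq1$. There are $P\geq1$, a number
$\gamma$ which is not a root of unity, and vertex operators $V_n(w)$ $(n\in\Z)$
of type $(\ell+1,k+1)$ such that $V_{n+P}(w)=V_n(\gamma w)$ and
\begin{equation}\label{mult}
\Gamma^{(n)}(z/w)T(z)V_n(w)-V_n(w)T(z)\tilde\Gamma^{(n)}(z/w)
=\sum_\pm b_n^\pm\,\delta(\alpha_n^\pm w/z)V_{n\pm1}(w),
\end{equation}
with $b_n^\pm\neq0$ and $\alpha_n^+\neq\alpha_n^-$. Define the adjoint action
$\mathcal T_r$ as the coefficient of $z^{-r}$ on the left hand side. On the column
$(V_0,\dots,V_{P-1})$ it is represented by
\[
\mathcal T_r=w^r\bigl(B_r^+\Sigma+B_r^-\Sigma^{-1}\bigr),\qquad
\Sigma=\begin{pmatrix}0&1_{P-1}\\ \Theta_\gamma&0\end{pmatrix},\qquad
B_r^\pm=\operatorname{diag}\bigl(b_n^\pm(\alpha_n^\pm)^r\bigr).
\]}

\pf
Suppose first that $t\neq\xi^i$ for $0<i<\ell$ and $q\neq\eta^i$ for $0<i<k$.
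Choose integers $P_1>0$ and $P_2$ with $\xi^{P_1}=\eta^{P_2}=:\gamma$, and put
$P=P_1+|P_2|$. Take the lattice path $(i_n,j_n)$ which goes from $(0,0)$ to
$(P_1,0)$ and then to $(P_1,P_2)$ by unit steps, and continue it periodically. Set
\[
V_n(w)=w^{\kappa'}V(\xi^{i_n}w,\eta^{j_n}yw).
\]
Then $V_{n+P}(w)$ is $V_n(\gamma w)$ times a constant independent of $n$, and we
choose $\kappa'$ to make the constant $1$.

Let $\alpha_n^\pm w$ be the points at which (\ref{four}) produces $V_{n\pm1}(w)$.
The numbers $N(a)$, $D(1/a)$, $N'(a')$, $D'(1/a')$, $a^2-1$ and $a'^2-1$ are
non-zero by our supposition. So, for all but finitely many $y$, the two points
are distinct and the coefficients in (\ref{four}) are non-zero for every $n$.
Apply (\ref{delta}) with $1/r=(1-\alpha_n^+w/z)(1-\alpha_n^-w/z)$. This gives
(\ref{mult}), where $b_n^\pm$ is the coefficient in (\ref{four}) divided by
$1-\alpha_n^\mp/\alpha_n^\pm$.

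In the remaining cases, replace $v(w_1)$ by $\ell$ factors of type $(2,1)$ and
$v'(w_2)$ by $k$ factors of type $(1,2)$, placed at generic multiples of $w$. By
(\ref{fuse}) and (\ref{ope}), the analogue of (\ref{four}) holds for each factor,
and the supposition is empty for these factors. Choose $\gamma=q^{P_1}=t^{P_2}$
and move the factors by $\gamma$ one after another. The same argument applies,
with $P=\ell P_1+k|P_2|$.
\qed

If $\beta$ is rational, the first construction works with
$P_1/P_2=\beta\ell/k$ and $\kappa'=0$. The coefficients do not depend on
$\lambda$. If $y\to1$ as $q\to1$, every $V_n(w)$ has the same limit as
$V_{\ell+1,k+1}(w)$, namely the bosonized primary field $\phi_{\ell+1,k+1}$. For
example, at the ABF value $\beta=(r-1)/r$ the field $\phi_{2,2}$ is deformed into
a multiplet with $2r-1$ components. Omitting $v'$ and taking $P=1$ gives back
\cite[Theorem 2.1]{A}.

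\vspace{8mm}
\noindent{\bf 3. Correlation functions}\qquad
In this section $q\notin t^{\Z}$, and $V$ is local with a pair that need not be
reduced. A {\it string} is a sequence $I=(x,tx,\dots,t^{n-1}x)$. Put
\[
\Phi_n(x)=F(x,tx,\dots,t^{n-1}x).
\]
This is a Laurent polynomial, because $p\notin t^{\Z}$. Let $o_V(I)$ be its order
of vanishing at $x$, that is, the minimum of the orders of its matrix elements.

{\bf Lemma 3.1.}
{\it If $I\subset I'$, then $o_V(I)\leq o_V(I')$. Let $U=F(c)$ and $\rho$ be as in
{\rm(\ref{step})}. If $I$ does not begin at $c/p$ and does not end at $pc$, then
\begin{equation}\label{mono}
o_U(I)\geq o_V(I)-\sum_{y\in I}\ord_y\rho .
\end{equation}}

\pf
Expand $F(z,z_1,\dots,z_n)$ in partial fractions in $z$. By (\ref{res}), the
residues at $z=pz_i$ and $z=z_i/p$ are regular on strings. They contain the
factors $\prod_{j\neq i}\zeta(z_i/z_j)$ and $\prod_{j\neq i}\zeta(z_j/z_i)$
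respectively. Since $\zeta(t)=0$, only the poles at $pz_1$ and $z_n/p$ survive on
a string. Thus
\[
(1-px/z)(1-t^{n-1}x/pz)\,F(z,x,tx,\dots,t^{n-1}x)
\]
is a Laurent polynomial in $z$ and $x$. The function $F$ here has the expansion
$g(z)\prod_if(t^ix/z)\cdot T(z)\Phi_n(x)$. So each coefficient in $z$ vanishes at
the initial point of $I$ to order at least $o_V(I)$. Substituting $z=t^nx$ or
$z=x/t$ gives the first assertion, and substituting $z=c$ gives the second.
\qed

For a coset $L\in\C^\times/t^{\Z}$, put $\mu(L)=\sup_{I\subset L}o_V(I)$, and let
$\deg\mu=\sum_L\mu(L)$. The next lemma shows that the largest possible number of
zeros forces a fusion rule.

{\bf Lemma 3.2.}
{\it Let $V:\cF_\lambda\to\cF_{\lambda'}$, and suppose that $q^2$ and
$q\lambda'^2$ are not both in $t^{\Z}$. Then $\deg\mu\leq m$. If equality holds,
then $\lambda'^2\in\lambda^2t^{\Z}\cup\lambda^{-2}t^{\Z}$.}

\pf
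Let $T^{(n)}(x)$ be the value of $\prod_{i<j}f(z_j/z_i)\cdot T(z_1)\cdots T(z_n)$
at $z_i=t^{i-1}x$. This is the fused current of \cite{FR,BP2}. In its
bosonization, each pair $L^+(z_i),L^-(z_j)$ contributes a factor
$\zeta(z_j/z_i)$. As $\zeta(t)=0$, all the $L^-$ must precede all the $L^+$, and
the remaining product telescopes. With $e_n=(p^{-1};t)_n/(t;t)_n\neq0$, we get
on $\cF_\lambda$
\begin{equation}\label{KR}
e_nT^{(n)}(x)=\sum_{i+j=n}e_ie_j\lambda^{j-i}\,
\no{\prod_{0\leq s<i}L^-(t^sx)\prod_{i\leq s<n}L^+(t^sx)} .
\end{equation}
Put $e(\tau)=\sum_ne_n\tau^n$ and $H_\lambda(\tau)=e(\lambda\tau)e(\tau/\lambda)$.
Then
\begin{equation}\label{H}
\frac{H_\lambda(t\tau)}{H_\lambda(\tau)}
=\frac{(1-\lambda\tau)(1-\tau/\lambda)}{(1-\lambda\tau/p)(1-\tau/p\lambda)} .
\end{equation}
Let $\mathcal H_\lambda$ be the space of sequences whose generating function lies
in $\C(\tau)H_\lambda$. It is stable under multiplication by $t^{\pm n}$. A matrix
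element of the normally ordered product in (\ref{KR}) at $x=1$ is a Laurent
polynomial in $t^i$ and $t^j$. So the matrix elements of $e_nT^{(n)}(1)$ belong to
$\mathcal H_\lambda$.

Modulo $t^{\Z}$, the divisor of (\ref{H}) is $(1-q)Y_\lambda$, where
$Y_\lambda=[\lambda]+[1/\lambda]$. For a rational function $H$, the divisor of
$H(t\tau)/H(\tau)$ vanishes modulo $t^{\Z}$. Our hypothesis implies that no
non-zero effective divisor $\leq Y_{\lambda'}$ on $\C^\times/t^{\Z}$ is
$q$-invariant. In particular $H_{\lambda'}$ is not rational. Hence a non-zero
element of $\mathcal H_{\lambda'}$ has infinitely many non-zero terms.

Take points with $[y_1]+\dots+[y_r]\leq\mu$, using equal points for equal cosets.
By Lemma 3.1 there is $n_0$ such that, for large $n$, $\Phi_n(x)$ is divisible by
\[
\Pi_n(x)=\prod_{b=1}^r\ \prod_{i=n_0}^{n-1-n_0}(1-y_b/t^ix).
\]
Fix a matrix element with $\langle V\rangle\neq0$, and consider the Laurent
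polynomial $\Psi_n(x)=e_n\langle\Phi_n(x)\rangle/\Pi_n(x)$. We expand it in two
ways.

At $x=\infty$ we use $\Phi_n(x)=\prod_{i=0}^{n-1}g(t^ix)\cdot T^{(n)}(x)V$. The
coefficients of $\prod_ig(t^ix)/\Pi_n(x)=1+O(x^{-1})$ are Laurent polynomials in
$t^n$, so they make sense for all $n\geq0$. Hence the constant term of $\Psi_n$
agrees for large $n$ with a sequence $(u_n)\in\mathcal H_{\lambda'}$. This
sequence is non-zero, since $u_0=\langle V\rangle$.

At $x=0$ we use $\Phi_n(x)=VT^{(n)}(x)\prod_i\tilde g(t^ix)$. We find that
$\Psi_n(x)$ is the product of
\[
x^{(r-m)n}\,t^{(r-m)n(n-1)/2}\,\vartheta^n,
\]
for a constant $\vartheta\neq0$, and a Laurent series with coefficients in
$\mathcal H_\lambda$. The order of this series is bounded below independently of
$n$.

If $r>m$, then $u_n=0$ for large $n$, a contradiction. If $r=m$, then
$r_1(\tau)H_{\lambda'}(\tau)-r_2(\tau)H_\lambda(\vartheta\tau)$ is a polynomial
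for some rational $r_1\neq0$ and $r_2$. By Lemma 2.2,
$H_{\lambda'}(\tau)/H_\lambda(\vartheta\tau)$ is rational. So
$Y_{\lambda'}-\vartheta^{-1}Y_\lambda$ is $q$-invariant modulo $t^{\Z}$. Its
positive part is then $q$-invariant and must vanish. Thus
$Y_{\lambda'}=\vartheta^{-1}Y_\lambda$. Taking the ratio of the two points on each
side gives the assertion.
\qed

{\bf Proposition 3.1.}
{\it Let $V(w)$ satisfy $(R_\ell)$, with $t\neq\xi^i$ for $|i|\leq\ell$. Then
$\deg\mu\geq\ell$ for the pair $(g_\ell,\tilde g_\ell)$. If $q,t$ are
independent, then moreover $F(x_i,tx_i)=0$ for $0\leq i<\ell$.}

\pf
Put $\varphi(I)=o_V(I)-\#\{0\leq i<\ell:tx_i\in I\}$. For $U=F(a)$ we have
$o_U(I)=o_V(\xi I)$ and $\rho=(z-tx_0)/(z-tx_\ell)$, by Lemma 2.3 and
(\ref{rho}). So (\ref{mono}) becomes
\[
\varphi(\xi I)\geq\varphi(I),
\]
provided that $I$ does not begin at $a/p$ and does not end at $pa$. It suffices
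to show that every string in the coset of some $tx_i$ is contained in one with
$\varphi\geq0$.

Suppose $t\notin\xi^{\Z}$. We can enlarge any string to a string $I$ whose first
point is not in $(a/p)\xi^{\Z}$ and whose last point is not in $pa\xi^{\Z}$. Then
$\varphi(I)\geq\varphi(\xi^{-j}I)$ for all $j\geq0$. For large $j$ the string
$\xi^{-j}I$ contains no $tx_i$, so $\varphi(I)\geq0$. If $q,t$ are independent,
this applies to $I=(x_i,tx_i)$ itself, and gives the last assertion.

Suppose $t=\xi^e$, so that $|e|>\ell$. The points $tx_i$ occupy only $\ell$ of
the $|e|$ cosets in $a\xi^{\Z}$. So for each of these cosets $L$ there is
$j\geq0$ such that $\xi^{-j}L$ contains no $tx_i$. If $I\subset L$ extends far
enough in both directions, then $\varphi(I)\geq\varphi(\xi^{-j}I)\geq0$.
\qed

We now allow arbitrary iterations of the adjoint action. The {\it descendants}
of $V$ form the smallest set of local operators which contains $V$, contains
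$F_U(c)$ together with $U$ whenever $F_U(c)\neq0$, and contains every linear
combination of its members that is local. Call $V$ {\it translatable} if
$V(\gamma)$ is a descendant of $V$ for some $\gamma$ which is not a root of
unity. This is the counterpart of $[L_{-1},\phi]=\partial\phi$. By (\ref{delta}),
the members of a multiplet as in (\ref{mult}) are translatable.

{\bf Proposition 3.2.}
{\it Let $q,t$ be independent, and let $\lambda,\lambda'$ be arbitrary. If
$V:\cF_\lambda\to\cF_{\lambda'}$ is translatable, then $(\lambda'/\lambda)^2$ or
$(\lambda'\lambda)^2$ lies in $t^{\Z}\cup q^{\Z}$.}

\pf
The number $\gamma$ has infinite order modulo $t^{\Z}$ or modulo $q^{\Z}$. Using
$\iota$, assume the former. By Lemma 3.2, $\mu$ is a divisor for every local
operator $\cF_\lambda\to\cF_{\lambda'}$. Define
\[
K(V)=Z-(1+p^{-1})\mu\ \in\ \Z[\C^\times/t^{\Z}].
\]
This does not depend on the pair, since multiplication by $r(z)$ adds $\dv r$ to
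$\mu$. We claim that every descendant $U$ satisfies
\begin{equation}\label{K}
K(U)=K(V)-(1+p^{-1})X_U,\qquad X_U\geq0 .
\end{equation}
For a step $U=F_{U'}(c)$, equation (\ref{ZU}) gives
$Z_U=Z_{U'}-(1+p^{-1})\dv\rho$ modulo $t^{\Z}$. Also (\ref{mono}) gives
$\mu_U\geq\mu_{U'}-\dv\rho$. So steps preserve (\ref{K}).

For a sum $U=\sum_iU_i$ we may assume that each $r_i=g_U/g_{U_i}$ is rational, by
Lemma 2.2. Then
\[
Z_U-K(V)=(1+p^{-1})(\mu_{U_i}+\dv r_i-X_{U_i}).
\]
As $p$ has infinite order modulo $t^{\Z}$, the element $1+p^{-1}$ is not a zero
divisor. So the last bracket is a divisor $\mu_0$ independent of $i$. By Lemma
2.2, $\mu_U\geq\min_i(\mu_{U_i}+\dv r_i)\geq\mu_0$. This proves the claim.

Take $U=V(\gamma)$. Then $K(U)=\gamma K(V)$, and comparison of degrees gives
$X_U=0$. So $K(V)$ is $\gamma$-invariant and has finite support. Hence $K(V)=0$
and $\deg\mu=m$. Lemma 3.2 completes the proof.
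\qed

The following theorem shows that the hypothesis of Theorem 2.2 cannot be removed,
and that its multiplets cannot be replaced by single operators in the minimal
models.

{\bf Theorem 3.1.}
{\it Let $\ell,k\geq1$ and $\lambda^4\notin q^{\Z}t^{\Z}$.

{\rm(i)} A translatable operator of type $(\ell+1,k+1)$ on $\cF_\lambda$ exists
if and only if $q,t$ are dependent.

{\rm(ii)} Assume {\rm(\ref{c0})}, $t^\ell\notin q^{\Z}$, $q^k\notin t^{\Z}$, and
$q^it^j\neq1$ for all $i,j>0$. Then no vertex operator of type $(\ell+1,k+1)$ on
$\cF_\lambda$ satisfies {\rm(\ref{shift})} with distinct $\alpha_i$ and a
non-zero right hand side.}

\pf
Here $\lambda'^2=\lambda^2t^{-\ell}q^k$. Part (i) follows from Theorem 2.2 and
Proposition 3.2. The former does not use $q\notin t^{\Z}$, so (i) holds without
that assumption.

The hypotheses of (ii) are invariant under $\iota$ combined with
$\ell\leftrightarrow k$. So by Theorem 2.1 we may assume that the operator
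satisfies $(R_{\ell'})$ for some $\ell'$, with source $\cF_{\pm\lambda}$ and
$\xi^{\ell'}=q$. We have $t\neq\xi^i$ for $0\leq i<\ell'$ by that theorem, for
$i=\ell'$ because $p\neq1$, and for $i<0$ by hypothesis. Proposition 3.1 and Lemma
3.2 give $\lambda'^2\in\lambda^{\pm2}t^{\Z}$, a contradiction.
\qed

Let $q,t>0$ and $\beta=m_2/m_1$, with $m_1,m_2$ coprime and positive. The
hypotheses of (ii) then hold for $1<\ell+1<m_1$ and $1<k+1<m_2$. These are all
the entries of the Kac table outside its first row and column.

It remains to count the solutions of $(R_\ell)$. We filter them by the first
non-vanishing correlation function, as is done in counting form factors
\cite{CM}.

{\bf Theorem 3.2.}
{\it Let $q,t$ be independent, and let $\lambda$ be transcendental over
$\Q(q,t)$. The relation $(R_\ell)$ has a solution
$\cF_\lambda\to\cF_{\lambda'}$ if and only if $\lambda'$ or $1/\lambda'$ equals
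$\lambda t^{j-\ell/2}$ for some $0\leq j\leq\ell$. For
$\lambda'=\lambda t^{j-\ell/2}$ the solutions are exactly those of Proposition
2.2. Their values at $w=1$ span a space of dimension $\binom{\ell}{j}$.}

\pf
Suppose a solution exists. By Proposition 3.1 and Lemma 3.2, $\lambda'$ is
transcendental too. The Kac determinant formula \cite{SKAO,BP1} shows that a Verma
module is irreducible if its highest weight is transcendental over $\Q(q,t)$. So
$\cF_\lambda$ is the irreducible Verma module of weight $\lambda+\lambda^{-1}$,
and likewise $\cF_{\lambda'}\cong\cF_{1/\lambda'}$.

Let $M'$ be the direct sum of the $\ell+1$ modules $\cF_{\lambda t^{j-\ell/2}}$,
together with $\cF_{\lambda'}$ if it is isomorphic to none of them. Let
$\mathcal S$ be the space of operators $\cF_\lambda\to M'$ which satisfy
(\ref{loc}) with the pair $(g_\ell,\tilde g_\ell)$, and $F(x_i,tx_i)=0$ for
$0\leq i<\ell$. By Proposition 3.1 it contains the value at $w=1$ of every
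solution. As $J\mapsto J+1$ is diagonalizable, it contains all $2^\ell$ operators
$V_J$. We show that $\dim\mathcal S\leq2^\ell$.

Let $|\lambda\rangle$ be the vacuum of $\cF_\lambda$, and let $\langle\Omega|$ be
the sum of the dual vacua of $M'$. They generate $\cF_\lambda$ and the graded dual
of $M'$. By Lemma 2.1, $V\in\mathcal S$ is therefore determined by the functions
\[
\phi_n=\langle\Omega|F(z_1,\dots,z_n)|\lambda\rangle,\qquad n\geq0 .
\]
Suppose $\phi_i=0$ for $i<n$. By (\ref{res}), $\phi_n$ is a Laurent polynomial.
It is bounded as $z_1\to\infty$. As $z_n\to0$ it is
$\nu(\lambda+\lambda^{-1})z_n^{-\ell}\phi_{n-1}+O(z_n^{1-\ell})$. So $\phi_n$ is a
symmetric tensor over the $\ell$-dimensional space
$\mathcal P=\operatorname{span}(1,z^{-1},\dots,z^{1-\ell})$.

Let $\mathrm{ev}_y\in\mathcal P^*$ be evaluation at $y$. Since
$\phi_n(x_i,tx_i,z_3,\dots,z_n)=0$, the tensor $\phi_n$ is a linear form on the
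part of degree $n$ of
\[
\mathrm{Sym}(\mathcal P^*)\big/
\bigl(\mathrm{ev}_{x_i}\mathrm{ev}_{tx_i}:\ 0\leq i<\ell\bigr).
\]
The $2\ell$ points $x_i,tx_i$ are distinct, and a non-zero element of $\mathcal P$
has fewer than $\ell$ zeros. So these $\ell$ quadrics have no common zero except
the origin. They form a regular sequence, and the quotient has dimension $2^\ell$.
Summing over $n$ gives $\dim\mathcal S\leq2^\ell$.

Hence the $V_J$ form a basis of $\mathcal S$, and there is no solution for any
other $\lambda'$. By Lemma 2.3 and (\ref{rot}), the coefficients and the exponent
of a solution satisfy the conditions stated after (\ref{sol}).
\qed

\vspace{8mm}
\noindent{\bf 4. Discussion}\qquad
The two restrictions in Theorem 2.1 are needed. If $q^2=t^3$ or $q^3=t^2$, the
algebra has a one dimensional module on which $T(z)$ is a non-zero constant
\cite[Theorem 2.2]{BP1}. The identity operator then has degree zero and satisfies
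(\ref{shift}), where $\Gamma,\tilde\Gamma$ are the two expansions of $z/(z-1)$.

For the other restriction take $q=t^2$ and $\xi=p$. Then $(R_2)$ for
$X=V_{3,1}$ reads
\[
[T(z),X(w)]=b\,\delta(w/z)\bigl(X(pw)-X(w/p)\bigr),\qquad b=p^{1/2}-p^{-1/2}.
\]
So $V(w)=X(w)+X(pw)$ satisfies
\[
[T(z),V(w)]=b\,\delta(w/z)\bigl(V(w)-V(w/p)\bigr)
+b\,\delta(pw/z)\bigl(V(pw)-V(w)\bigr).
\]
Its reduced divisor is $[p]+2[1]+[1/p]$, which is not among those allowed by
Proposition 2.1.

Two questions remain open for dependent $q,t$. We have not classified the
relations (\ref{shift}) with several shifts at one singular point. We also do not
know whether a translatable operator must have $(\lambda'/\lambda)^2$ or
$(\lambda'\lambda)^2$ in $q^{\Z}t^{\Z}$. The argument of Proposition 3.2 gives no
information when $\gamma$ is a power of both $q$ and $t$.

Finally, Theorem 3.2 shows that for $\ell\geq2$ the adjoint action does not single
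out one operator in each fusion channel. This multiplicity should be taken into
account in the conjecture of \cite{A} on connection matrices and the fusion ABF
model, which is not addressed here.

\end{document}
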